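\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Recovering the Stimulus Space from Convex Sensing Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a convex sensing problem, unknown points of $\R^d$ are ranked by unknown quasi-convex functions. Wu and Itskov showed how to infer $d$ from such data and asked what geometry can be recovered. We show that the points themselves can be recovered, up to a projective transformation and an error proportional to the curvature $\kappa$ of the level sets of the sensors. The hypothesis is an open condition on the gradients, which $d+3$ sensors can satisfy and $d+2$ cannot.

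Where this condition holds, every other model that generates the same data is related to the true one by a $W^{2,p}$ diffeomorphism obeying an explicit differential inequality. Conversely, every such diffeomorphism with convex image produces such a model. From $n$ samples, an estimator that knows nothing about the sensors except quasi-convexity has maximal error $O(\kappa+n^{-1+\delta})$, for every $\delta>0$ and in every dimension $d\ge2$. Neither the term $\kappa$ nor the exponent $-1$ can be improved. For a growing population of random quadratic sensors the error tends to zero.
\end{abstract}

\tableofcontents

\section{Introduction}

Many experiments observe a system through sensors whose response curves are unknown, apart from their general shape. One of the weakest useful shape constraints is the following.

\begin{definition}
A real function $f$ on an open convex set $K\subseteq\R^d$ is {\bf quasi-convex} if the set $\{f<t\}$ is convex for every $t\in\R$.
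\end{definition}

In the convex sensing problem of Wu and Itskov \cite{WI}, continuous quasi-convex {\it sensors} $f_1,\dots,f_m$ are evaluated at points $x_1,\dots,x_n\in K$. Only the matrix
\[
M_{ia}=f_i(x_a)
\]
is observed. They asked what $M$ reveals about the geometry of $K$, and they treated the most basic invariant, the dimension. Here we take up the full question. Can one find the points $x_a$? Throughout the paper $d\ge2$.

\subsection{Motivation from neural coding}

The firing rate of a hippocampal place cell is roughly a quasi-concave function of the animal's position \cite{OD}. The same holds for a neuron that applies an increasing nonlinearity to a linear feature of a stimulus. In the first case the level sets are curved, and in the second they are flat. After a change of sign both neurons are sensors in the above sense, and $K$ is the stimulus space.

An experimenter who does not know what a population encodes wants a map of $K$ on which every recorded moment is placed. Curto and Itskov \cite{CI} built such maps in simulations, under further assumptions on the sizes and the distribution of the place fields. We determine how much of the map is forced by convexity alone.

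\subsection{Solutions of a convex sensing problem}

An increasing function of a sensor is again a sensor. Hence only the order within each row of $M$ is informative. We write $S(M)$ for these $m$ orders and call them the {\it order data}.

\begin{definition}\label{def:solution}
Let $X\subseteq K$. A map $y\colon X\to\R^d$ is a {\bf solution} on $X$ if
\[
y(x)\notin\conv\{y(x'):x'\in X,\ f_i(x')<f_i(x)\}\qquad\text{for all }x\in X,\ i\in[m].
\]
\end{definition}

For $X_n=\{x_1,\dots,x_n\}$ this condition involves only $S(M)$. By \cite[Lemma 1.3]{WI}, it says exactly that some continuous quasi-convex functions rank the points $y_a=y(x_a)$ in the observed way.

There are two obstacles to reconstruction. The first is that a projective transformation $H(z)=(Az+b)/(\ip cz+e)$ preserves convexity wherever its denominator is positive. We therefore measure errors modulo these maps.

\begin{definition}
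For $y\colon X\to\R^d$ and $\Omega\subseteq\R^d$, the {\bf projective error} is
\[
E(y,\Omega)=\inf_H\ \sup_{x\in X\cap\Omega}|H(y(x))-x|,
\]
where $H$ runs over the invertible projective transformations whose denominator is positive on $y(X\cap\Omega)$.
\end{definition}

The second obstacle is that any $n$ points on a circle form a solution, whatever the data are \cite[Corollary 1.5]{WI}. These solutions collapse onto a set of measure zero. We will see that, under our hypothesis on the sensors, a solution that does not collapse is necessarily close to the truth.

\subsection{Geometric inference in a convex sensing problem}

We use the probabilistic model of \cite{WI}.

\begin{definition}
A {\bf regular pair} $(\cF,P)$ in $\R^d$ consists of continuous quasi-convex functions $\cF=\{f_i\}_{i\in[m]}$ on an open convex set $K\subseteq\R^d$, all of whose level sets are Lebesgue null, and a probability measure $P$ equivalent to Lebesgue measure on $K$. The points $x_1,x_2,\dots$ are drawn independently from $P$. Two regular pairs are {\bf equivalent} if their order data have the same distribution for every $n$.
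\end{definition}

Our hypothesis on the sensors, called {\it stiffness}, strengthens the completeness condition under which the dimension is inferred in \cite{WI}. We therefore treat $d$ as known. Smoothness is required only of the true sensors. Competing pairs and competing solutions are subject to convexity alone.

\medskip
Recovery of points from ranks has mostly been studied when the competing model has a prescribed form. In ordinal embedding and unfolding, the sensors are Euclidean distances in both the true and the fitted configuration \cite{KL,AC,EJ,ABK}. In the monotone and underlying rank problems they are linear in both \cite{Li}. For planar measures, projective uniqueness from the orientations of all triples of points is proved in \cite{GH}.

The closest geometric results say that a map is projective if it keeps enough lines or hyperplanes flat. Artstein-Avidan and Slomka \cite{AS} prove this for the lines through $d+2$ points. In web geometry, $d+2$ smooth foliations by hypersurfaces in general position determine at most one flat projective structure \cite{AGL,Pi}. These statements start from equations. Convex sensing supplies only inequalities, for maps that need not be continuous and may be defined on a finite set. We know of no earlier theorem that recovers coordinates from quasi-convexity alone.

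\medskip
Section 2 introduces stiffness and shows that the least number of stiff sensors is $d+3$.

Section 3 describes the regular pairs that are equivalent to a stiff one (Theorem \ref{thm:ident}). In particular, $d+3$ suitable flat sensors determine the whole pair up to a projective transformation (Corollary \ref{cor:flat}).

Section 4 gives the error bound for finite samples (Theorem \ref{thm:recon}), an estimator that attains it, and an application to large random populations.

Section 5 shows that stiffness, the curvature term and the exponent of $n$ are all needed. The proofs of the two main theorems are in the Appendix (Section 6). We work with noiseless orders, and we do not claim that the estimator can be computed in polynomial time.

\section{Stiff sensors and the type 2 central region}

Let $\cQ$ be the space of homogeneous quadratic maps $\R^d\to\R^d$, with a fixed Euclidean norm. Let $\cQ_0\subset\cQ$ consist of the maps $v\mapsto\ell(v)v$ with $\ell$ linear. The second-order part of a local diffeomorphism $\varphi$ at $x$ is the element
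\[
\Gamma_\varphi(x)(v)=D\varphi(x)^{-1}D^2\varphi(x)(v,v)
\]
of $\cQ$. It lies in $\cQ_0$ when $\varphi$ is projective.

\begin{definition}\label{def:stiff}
A family $\nu=(\nu_1,\dots,\nu_m)$ of nonzero vectors is {\bf stiff} if every $Q\in\cQ$ that satisfies
\begin{equation}\label{eq:cone}
\ip{\nu_i}{Q(v)}\le0\qquad\text{for all }i\text{ and all }v\perp\nu_i
\end{equation}
belongs to $\cQ_0$. For $C^2$ sensors, the {\bf type 2 central region} $\Cent_2$ is the set of $x\in K$ at which the nonzero gradients $\nabla f_i(x)$ form a stiff family.
\end{definition}

Informally, the only way to bend space without bending one of the half-spaces $\{\ip{\nu_i}\cdot\le0\}$ into a non-convex set is to apply a projective map. The number
\[
\mu(\nu)=\min_{Q\perp\cQ_0,\ |Q|=1}\ \max\Big\{\frac{\ip{\nu_i}{Q(v)}}{|\nu_i|}: i\in[m],\ v\perp\nu_i,\ |v|=1\Big\}
\]
is continuous in $\nu$, and it is positive exactly when $\nu$ is stiff. So stiffness is an open condition and $\Cent_2$ is open.

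Vectors $\nu_j$ {\it positively span} $\R^d$ if $\max_j\ip{\nu_j}w\ge c|w|$ for some $c>0$ and all $w$. We call $\nu$ and $-\nu$ parallel.

\begin{lemma}\label{lem:stiff}
\begin{enumerate}
\item[(i)] If $\nu$ is stiff and $e\ne0$, then the $\nu_j$ that are not parallel to $e$ positively span $\R^d$.
\item[(ii)] A stiff family has at least $d+3$ members.
\item[(iii)] For $t_1<\dots<t_{d+3}$, the vectors $\nu_j=(-1)^j(1,t_j,\dots,t_j^{d-1})$ are stiff.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise some $w\ne0$ has $\ip{\nu_j}w\le0$ for all these $j$. Then $Q(v)=\ip ev^2w$ satisfies \eqref{eq:cone}, and it is not in $\cQ_0$ because $d\ge2$.

(ii) Consider the linear map
\begin{equation}\label{eq:restrict}
\cQ/\cQ_0\longrightarrow\bigoplus_{i=1}^m\{\text{quadratic forms on }\nu_i^\perp\},\qquad Q\longmapsto\big(\ip{\nu_i}{Q}|_{\nu_i^\perp}\big)_i .
\end{equation}
The source has dimension $d\binom{d+1}2-d=(d+2)\binom d2$, and the target has dimension $m\binom d2$. If $m\le d+2$, the map has a kernel or is bijective. In both cases some $Q\notin\cQ_0$ satisfies \eqref{eq:cone}.

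(iii) Identify $\R^d$ with the polynomials of degree less than $d$, so that $\ip{\nu_j}v=(-1)^jv(t_j)$. Let $Q$ satisfy \eqref{eq:cone}. Fix a polynomial $h$ of degree at most $d-2$, and put $v_t(s)=(s-t)h(s)$. Then $F(t)=Q(v_t)(t)$ has degree at most $d+1$, and $(-1)^jF(t_j)\le0$ for all $j$. Its divided difference $\sum_jF(t_j)/\prod_{k\ne j}(t_j-t_k)$ is zero, and all terms have the same sign. Hence $F$ has $d+3$ zeros and vanishes identically.

Thus $Q(v)$ vanishes at every real root of $v$. So $Q(v)$ is a multiple of $v$ on the open set of $v$ with $d-1$ distinct real roots. It follows that $Q_j(v)v_k=Q_k(v)v_j$ identically, which gives $Q\in\cQ_0$.
\end{proof}

By (i), $\Cent_2$ lies inside the type 1 central region of \cite{WI}, where the gradients positively span. In the plane, (iii) shows that the five normals of a regular pentagon are stiff.

A {\it projective vector field} is a map $q(x)=b+Ax+\ell(x)x$. These fields form the tangent space to the projective group at the identity. The next lemma is the linearized form of our results.

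\begin{lemma}\label{lem:liouville}
Let $\nu$ be stiff, and let $q$ be a bounded measurable vector field on a ball. Suppose that $\partial_v^2\ip{\nu_i}q\le0$ in the sense of distributions, for all $i$ and all $v\perp\nu_i$. Then $q$ agrees almost everywhere with a projective vector field.
\end{lemma}

\begin{proof}
Mollification preserves the hypothesis, and projective vector fields form a finite-dimensional space. So we may assume that $q$ is smooth. Stiffness then gives $\partial_j\partial_kq^l=\ell_j\delta_{kl}+\ell_k\delta_{jl}$ for some functions $\ell_j$. For $j\ne k$ we get
\[
\partial_k\ell_k=\partial_j\partial_k^2q^j=0,\qquad 2\partial_j\ell_k=\partial_j\partial_k^2q^k=\partial_k\ell_j .
\]
Exchanging $j$ and $k$ in the second identity shows that both of its sides vanish. So $\ell$ is constant.
\end{proof}

To obtain uniform constants we quantify stiffness as follows.

\begin{definition}\label{def:quant}
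Let $0\le\kappa\le\Lambda$. The family $\cF$ is {\bf $(\Lambda,\kappa)$-stiff} on $\Omega$ if for every $x\in\Omega$ the ball $B(x,1/\Lambda)$ lies in $K$, and there is $I\subseteq[m]$ with $|I|\le\Lambda$ such that
\begin{enumerate}
\item[(S1)] on this ball, each $f_i$ with $i\in I$ is $C^2$, with $\nabla f_i\neq0$ and $\|D^2f_i\|\le\Lambda|\nabla f_i|$;
\item[(S2)] on this ball, the level sets of these $f_i$ have principal curvatures at most $\kappa$;
\item[(S3)] $\mu\big((\nabla f_i(x))_{i\in I}\big)\ge1/\Lambda$.
\end{enumerate}
\end{definition}

The subfamily $I$ may depend on $x$, so $\kappa$ measures the curvature of the flattest stiff subfamily. A family of $C^2$ sensors is $(\Lambda,\Lambda)$-stiff, for some $\Lambda$, on each compact subset of $\Cent_2$.

We will often use the following standard fact. A {\it frame} is a set of $d+2$ points of $\R^d$, any $d+1$ of which are affinely independent.

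\begin{lemma}\label{lem:frame}
Fix a frame. Suppose that a projective transformation has positive denominator at $d+2$ points sufficiently close to those of the frame, and that it moves each of them by at most $\eta$. If $\eta$ is small enough, then its matrix is a positive multiple of $\mathrm I+O(\eta)$.
\end{lemma}

This holds because the projective group acts simply transitively on frames, and the transformation taking one frame to another depends smoothly on both.

\section{Equivalent pairs and the identification theorem}

As in \cite{WI}, put $T_i(x)=P(f_i<f_i(x))$ and $T=(T_1,\dots,T_m)$. Each $T_i$ is a continuous strictly increasing function of $f_i$, and $T_i(x_a)$ is the almost sure limit of the normalized rank of $x_a$ in row $i$. For a second pair we write $K'$, $P'$ and $T'$.

The constraint that the data place on a change of coordinates $\varphi$ turns out to be
\begin{equation}\label{eq:star}
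\ip{\nabla f_i(x)}{\Gamma_\varphi(x)(v)}\le D^2f_i(x)(v,v)\qquad\text{for all }i\text{ and all }v\perp\nabla f_i(x).
\end{equation}

\begin{theorem}[Identification Theorem]\label{thm:ident}
Let $(\cF,P)$ be a regular pair in $\R^d$ with $C^2$ sensors.
\begin{enumerate}
\item[(a)] For every equivalent regular pair in $\R^d$, there is a $C^1$ diffeomorphism $\varphi$ from $\Cent_2$ onto an open subset of $K'$ with $T'\circ\varphi=T$. It carries the restriction of $P$ to the restriction of $P'$. It belongs to $W^{2,p}_{\rm loc}$ for all $p<\infty$, and it satisfies \eqref{eq:star} almost everywhere.
\item[(b)] If $\cF$ is $(\Lambda,\kappa)$-stiff on a bounded connected open set $\Omega$, then this map satisfies
\[
E(\varphi,\Omega)\le C\kappa,
\]
where $C$ depends only on $d$, $\Lambda$ and $\diam\Omega$. If $\kappa=0$, then $\varphi$ is projective on $\Omega$.
\item[(c)] Conversely, suppose that every critical point of a sensor is a global minimum of that sensor. Let $\varphi$ be a $C^1$ diffeomorphism from $K$ onto a convex set, lying in $W^{2,p}_{\rm loc}$ for some $p>d$ and satisfying \eqref{eq:star} almost everywhere. Then $(\{f_i\circ\varphi^{-1}\},\varphi_*P)$ is an equivalent regular pair.
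\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:proof-ident}. The competing sensors in (a) are only assumed to be continuous, so the regularity of $\varphi$ is a consequence of convexity.

\begin{corollary}\label{cor:flat}
Suppose that the sensors of a regular pair are $f_i(x)=h_i(\ip{\nu_i}x)$, where the $h_i$ are strictly increasing and $\nu$ is stiff. Then every equivalent regular pair in $\R^d$ is its image under a projective transformation, up to increasing functions of the sensors.
\end{corollary}

\begin{proof}
We may take $h_i=\id$, so that $\Cent_2=K$. Apply (b) to an exhaustion of $K$ to see that $\varphi$ is projective. Then $\varphi(K)$ is an open convex subset of $K'$ of full measure, so it equals $K'$.
\end{proof}

\section{Estimating the stimuli from sampled data}

We now pass to finite samples, and first exclude the degenerate solutions.

\begin{definition}
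A sequence of solutions $y^{(n)}$ on $X_n$ is {\bf non-collapsing} if every subsequence of the measures $\frac1n\sum_a\delta_{y^{(n)}_a}$ has a further subsequence that converges weakly to an absolutely continuous probability measure on $\R^d$.
\end{definition}

\begin{theorem}[Reconstruction Theorem]\label{thm:recon}
Let $(\cF,P)$ be a regular pair in $\R^d$ that is $(\Lambda,\kappa)$-stiff on a bounded connected open set $\Omega$. Assume that the density of $P$ is bounded away from zero on the $1/\Lambda$-neighborhood of $\Omega$. Let $\delta\in(0,1)$. There are constants $C$ and $r_0$, depending only on $d$, $\Lambda$, $\delta$ and $\diam\Omega$, such that almost surely the following holds. For every non-collapsing sequence of solutions and all large $n$,
\begin{equation}\label{eq:global}
E(y^{(n)},\Omega)\le C\big(\kappa+n^{-1+\delta}\big),
\end{equation}
and, for all $x\in\Omega$ and $n^{-1/(2d)}\le r\le r_0$,
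\begin{equation}\label{eq:local}
E\big(y^{(n)},B(x,r)\big)\le C\big(\kappa r^2+r\,(nr^d)^{-1+\delta}\big).
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:proof-recon}. The term $n^{-1+\delta}$ is far smaller than the spacing $n^{-1/d}$ of the sample. When $\kappa$ is not small, the informative bound is \eqref{eq:local}. It says that small neighborhoods are recovered to second order.

\subsection{An estimator without tuning parameters}

Cut $[0,1)^d$ into $b^d$ congruent cubes, where $b=\lceil n^{1/(2d)}\rceil$. The {\it crowding} of a solution with values in $[0,1)^d$ is the largest number of its points in one cube.

\begin{definition}
The estimator $\hat y^{(n)}$ is any solution with values in $[0,1)^d$ whose crowding is minimal.
\end{definition}

It depends only on $S(M)$ and $d$. It can be found by solving finitely many semialgebraic feasibility problems.

\begin{corollary}\label{cor:est}
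In the setting of Theorem \ref{thm:recon}, assume also that $K$ and the density of $P$ are bounded. Then almost surely $\hat y^{(n)}$ satisfies \eqref{eq:global} and \eqref{eq:local} for all large $n$.
\end{corollary}

\begin{proof}
A fixed affine image of the true configuration is a solution in $[0,1)^d$. By the Chernoff bound, there is a constant $L$ such that almost surely its crowding is at most $Ln/b^d$ for all large $n$. The same bound then holds for $\hat y^{(n)}$. So every weak limit of the empirical measures of $\hat y^{(n)}$ has density at most $L$, and the sequence is non-collapsing.
\end{proof}

\subsection{Large random populations}

A diverse population contains nearly flat sensors, and the estimator profits from them without knowing which they are. We illustrate this with random quadratic functions, the type of sensor simulated in \cite{WI}.

\begin{corollary}
Let $K$ be bounded, and let the density of $P$ be bounded above and away from zero. Let $f_i(x)=|A_i(x-c_i)|^2$. Here the pairs $(A_i,c_i)$ are i.i.d.\ and independent of the sample, with $A_i\neq0$ and with full support in $\R^{d\times d}\times K$. Compute $\hat y^{(n)}$ from the first $m_n$ sensors, where $m_n\to\infty$ at any speed. Then $E(\hat y^{(n)},\Omega)\to0$ almost surely, for every connected open $\Omega$ with $\overline\Omega\subset K$.
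\end{corollary}

\begin{proof}
Fix a stiff family $\nu$, and choose $c_j^*\in K$ with $\ip{\nu_j}{c_j^*}<\min_{\overline\Omega}\ip{\nu_j}\cdot$. Near $\overline\Omega$, the function $\ip{\nu_j}{x-c_j^*}^2$ has flat level sets, and its gradient is a positive multiple of $\nu_j$. Almost surely, the sensors approximate each of these functions arbitrarily well in $C^2(K)$. So there is a $\Lambda$ such that, for every small $\kappa>0$, some initial segment of the sensors is $(\Lambda,\kappa)$-stiff on $\Omega$.

For large $n$, $\hat y^{(n)}$ is a solution for this segment. The sequence is non-collapsing by the proof of Corollary \ref{cor:est}. Hence $\limsup_nE(\hat y^{(n)},\Omega)\le C\kappa$, with $C$ independent of $\kappa$.
\end{proof}

\section{Sharpness of the hypothesis and of the error bound}

At a point of $\Cent_2$, inequality \eqref{eq:star} confines $\Gamma_\varphi$ to a bounded subset of $\cQ/\cQ_0$. Without stiffness there is in general no such bound.

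\begin{proposition}
Let $(\cF,P)$ be a regular pair with $C^2$ sensors whose gradients at $x_0$ are nonzero. Assume one of the following:
\begin{enumerate}
\item[(i)] $m\le d+2$, and any $d$ or fewer of these gradients are linearly independent;
\item[(ii)] $x_0\notin\Cent_2$, and all level sets have positive principal curvatures at $x_0$.
\end{enumerate}
Then there are balls $U$ around $x_0$ and smooth diffeomorphisms $\varphi$ defined on $U$, with $\Gamma_\varphi(x_0)$ arbitrarily far from $\cQ_0$, such that the restriction of the pair to $U$ is equivalent to its image under $\varphi$. If in case (i) the sensors are linear and $K$ is a ball, then some non-projective $\varphi$ gives an equivalent pair on all of $K$.
\end{proposition}

\begin{proof}
In case (ii), take $Q\notin\cQ_0$ satisfying \eqref{eq:cone} for the gradients at $x_0$.

In case (i), we may add vectors so that $m=d+2$. We claim that the map \eqref{eq:restrict} is injective.\footnote{This is the linear algebra behind the uniqueness theorems for webs in \cite{AGL,Pi}.} In suitable coordinates the forms $\ip{\nu_i}v$ are multiples of $v_1,\dots,v_d$, $\sum v_j$ and $\sum a_jv_j$, where the $a_j$ are distinct and nonzero. An element of the kernel has components $Q_j=v_j\ell_j(v)$, and $\sum Q_j$ is divisible by $\sum v_j$. After subtracting an element of $\cQ_0$ we have $\sum Q_j=0$. So $\ell_j=\sum_kS_{jk}v_k$ with $S$ skew-symmetric. Now
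\[
\sum_j a_jQ_j=\sum_{j<k}(a_j-a_k)S_{jk}v_jv_k
\]
is divisible by $\sum a_jv_j$ and contains no squares. It is therefore zero, and $S=0$. By the dimension count, \eqref{eq:restrict} is bijective. Take $Q$ with $\ip{\nu_i}{Q(v)}=-|v|^2$ on each $\nu_i^\perp$.

In both cases $\varphi(x)=x+\frac\lambda2Q(x-x_0)$ satisfies \eqref{eq:star} strictly at $x_0$ for $v\ne0$, whatever $\lambda>0$ is. On a small ball it is a diffeomorphism with convex image and still satisfies \eqref{eq:star}. So Theorem \ref{thm:ident}(c) applies. For linear sensors on a ball and small $\lambda$, the same is true on all of $K$, since $\Gamma_\varphi=\lambda Q+O(\lambda^2)$.
\end{proof}

Next we show that the curvature term is a real ambiguity of the data.

\begin{proposition}
Let $K$ be the unit ball, let $\Omega=B(0,\frac12)$, and let $f_i(x)=|x+R\nu_i|$ for a stiff family of unit vectors $\nu_i$. For large $R$ these sensors are $(\Lambda,2/R)$-stiff on $\Omega$, with $\Lambda$ independent of $R$. There is an equivalent pair for which $E(\varphi,\Omega)\ge c/R$, with $c>0$ independent of $R$.
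\end{proposition}

\begin{proof}
The stiffness claim follows from the continuity of $\mu$. Fix a small $Q\in\cQ\setminus\cQ_0$ and put $\varphi=\id+Q/R$. The right side of \eqref{eq:star} is at least $|v|^2/(2R)$, so \eqref{eq:star} holds. For large $R$, $\varphi$ is a diffeomorphism and $\varphi(K)$ is convex. So Theorem \ref{thm:ident}(c) applies.

Suppose that $H_R\circ\varphi=\id+o(1/R)$ on $\Omega$ along a sequence $R\to\infty$. By Lemma \ref{lem:frame}, $H_R=\id+q_R/R+O(R^{-2})$ with bounded projective vector fields $q_R$. Then $q_R\to-Q$, which contradicts $Q\notin\cQ_0$.
\end{proof}

Finally, the exponent in \eqref{eq:global} is optimal.

\begin{proposition}
Let the sensors be linear, let $P$ be uniform on a bounded set $K$, and let $\Omega\subseteq K$ be a ball. There is $c>0$ such that every estimator $\tilde y$ computed from $S(M)$ satisfies $\limsup_n\Pr[E(\tilde y,\Omega)<c/n]\le\frac12$.
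\end{proposition}

\begin{proof}
Fix $a$ and condition on the other points. With probability $1-o(1)$, some $d+2$ of them are close to a fixed frame in $\Omega$. The level hyperplanes through the other points cut $K$ into $O(n^d)$ regions. As long as $x_a$ stays in one region, $S(M)$ and the output of the estimator do not change.

Suppose that two positions of $x_a$ in $\Omega$, in the same region, both give error less than $c/n$, by means of maps $H$ and $H'$. Lemma \ref{lem:frame}, applied to $H'H^{-1}$, shows that these positions are within $O(c/n)$ of each other. Hence
\[
\Pr[E(\tilde y,\Omega)<c/n,\ x_a\in\Omega]\le O(c^d)+o(1).
\]
Average over $a$. The fraction of sample points in $\Omega$ tends to $P(\Omega)>0$, so the claim follows for small $c$.
\end{proof}

\section{Appendix: proofs of the main theorems}

Both theorems follow from the same three facts. A non-collapsing solution is nearly affine on some small ball (Lemma \ref{lem:seed}). A solution that is roughly projective on a ball is projective, up to the optimal error, on the ball of twice the radius (Lemma \ref{lem:double}). By connectedness this spreads to all positions and scales (Lemma \ref{lem:spread}).

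The scheme of Lemma \ref{lem:double} is improvement of flatness by compactness, as in elliptic regularity theory \cite{Sa}. Its Step 5 is a simple case of compensated compactness \cite{Ta}, and its Step 6 resembles the decoding of expander codes \cite{SS}.

\subsection{Nets}

A {\it basic set} is an open half-space, an open ball, or a set $\{f_i<t\}$. A set has {\it complexity} at most $k$ if it is given by a formula in unions, intersections and complements with at most $k$ occurrences of basic sets.

\begin{definition}
A set $X$ is a {\bf $\tau$-net} in $U$ if, for every $k\ge1$, it meets each subset of $U$ that has complexity at most $k$ and volume at least $k\tau$.
\end{definition}

Basic sets have null boundary in $K$. So a dense subset of $K$ is a $\tau$-net in $K$ for every $\tau>0$.

\begin{lemma}\label{lem:net}
If the density of $P$ is bounded away from zero on $U$, then there is a constant $C$ such that almost surely $X_n$ is a $(C\log n/n)$-net in $U$ for all large $n$.
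\end{lemma}

\begin{proof}
We use the following standard bound \cite{BEHW}. Suppose that a class of sets has at most $N$ traces on any $2n$ points, and that $n\ge8/p$. Then the probability that $X_n$ misses some member of $P$-measure at least $p$ is at most $2N2^{-pn/2}$.

The basic sets have $n^{O(1)}$ traces, so the sets of complexity at most $k$ have $n^{O(k)}$. For $p=C'k\log n/n$ with $C'$ large, the probability is at most $2n^{-3k}$. Sum over $k$ and apply the Borel--Cantelli lemma.
\end{proof}

\subsection{The doubling lemma}

Write $B_R$ for the ball of radius $R$ about the origin.

\begin{lemma}[Doubling Lemma]\label{lem:double}
Given $d$, $\Lambda$ and $\delta\in(0,1)$, there are $\eps_0>0$ and $C_0$ with the following property. Let $\nu_1,\dots,\nu_m$ be unit vectors with $m\le\Lambda$ and $\mu(\nu)\ge1/\Lambda$. Let $f_i\in C^2(B_{100})$ satisfy $f_i(0)=0$ and $|\nabla f_i-\nu_i|\le\eps_0$, and let their level sets have principal curvatures at most $\kappa$ in absolute value. Let $X$ be a $\tau$-net in $B_{100}$, and let $y$ be a solution on $X$. If $\kappa$, $\tau$ and $E(y,B_1)$ are all at most $\eps_0$, then
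\[
E(y,B_2)\le C_0\big(\kappa+\tau^{1-\delta}\big).
\]
\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence of such data, whose index we suppress, with the following properties. The number $m$ is fixed, and $\nabla f_i\to\nu_i$ uniformly for a fixed stiff family $\nu$ of unit vectors. The numbers $\kappa$, $\tau$ and $E(y,B_1)$ tend to zero, and
\begin{equation}\label{eq:contra}
E(y,B_2)/(\kappa+\tau^{1-\delta})\to\infty .
\end{equation}
Put
\[
\eps=2\big(E(y,B_1)+\kappa+\tau^{1-\delta}\big),\qquad s=\eps^{1+\delta/2}.
\]
Then $\kappa\le\eps$, $s=o(\eps)$ and $\tau/s\le\eps^{\delta/2}$. All estimates below are uniform in the points involved.

\medskip\noindent{\it Slabs and cells.} Let $N_i=\nabla f_i/|\nabla f_i|$, and let $\pi_i$ be the orthogonal projection onto $\nu_i^\perp$. The map $\Phi_i(x)=\pi_ix+f_i(x)\nu_i$ tends to the identity in $C^1$. Over the disc of radius $20$ in $\nu_i^\perp$, each level set that meets $B_{10}$ is the graph of a function with gradient $o(1)$ and Hessian $O(\kappa)$. Hence
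\begin{equation}\label{eq:flat}
|\ip{N_i(x)}{x'-x}|\le C\big(\kappa+|f_i(x')-f_i(x)|\big)\qquad(x,x'\in B_{10}).
\end{equation}

The $k$-th {\it $i$-slab} is $\{ks\le f_i<(k+1)s\}$. Given a small $\rho>0$, partition $\nu_i^\perp$ into a grid of cubes of side $\rho$. An {\it $i$-cell} is the part of an $i$-slab that $\pi_i$ maps into one cube. We always keep $\rho$ fixed along the sequence, and constants depend on $\rho$ only when it appears as a subscript.

There are $O_\rho(1/s)$ cells that meet $B_{10}$. Each has diameter $O(\rho)$, complexity $O(1)$ and volume $(1+o(1))s\rho^{d-1}$. Since $\tau=o(s)$, each eventually contains a point of $X$.

\medskip\noindent{\it Homogeneous coordinates.} Choose a projective transformation that achieves error at most $\eps$ on $B_1$. Let $Y(x)\in\R^{d+1}\setminus\{0\}$ be the image of $(y(x),1)$ under its matrix. Separate $y(x)$ weakly from the convex hull in Definition \ref{def:solution}. For each $x\in X$ and each $i$, this gives a nonzero linear form $L$ with
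\begin{equation}\label{eq:support}
L(Y(x))=0,\qquad L(Y(x'))\le0\ \text{ whenever }x'\in X,\ f_i(x')<f_i(x).
\end{equation}
Say that $(A_R)$ holds if, for all $x\in X\cap B_R$, the vector $Y(x)$ is a positive multiple of $(z(x),1)$ with $|z(x)-x|=O(\eps)$. By construction $(A_1)$ holds.

\medskip\noindent{\it Step 1: supporting hyperplanes.} Assume $(A_R)$ with $1\le R\le9$, and fix $c\in(0,1)$. We claim that for $x\in X\cap B_{R-c}$, the form in \eqref{eq:support} is a positive multiple of
\begin{equation}\label{eq:normal}
L(\zeta,\zeta_0)=\ip\omega{\zeta-\zeta_0z(x)},\qquad\text{where }|\omega|=1\text{ and }|\omega-N_i(x)|=O(\eps).
\end{equation}
Only the last estimate needs proof. Write $\omega=\alpha N_i(x)+\beta e$, with $\beta\ge0$ and $e$ a unit vector orthogonal to $N_i(x)$. The slab directly below that of $x$ contains a point $x'\in X$ within $c/4$ of $x+\frac c2e$. By \eqref{eq:support} and \eqref{eq:flat},
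\[
0\ge\ip\omega{z(x')-z(x)}\ge\beta c/4-O(\eps).
\]
So $\beta=O(\eps)$. Testing with a point of $X$ near $x-\frac c2N_i(x)$ shows that $\alpha>0$. The claim follows.

\medskip\noindent{\it Step 2: extension.} We show that $(A_R)$ implies $(A_{R+c})$ for $1\le R\le8$, where $c>0$ depends only on $\nu$.

Let $x\in X\cap B_{R+c}$ and $Y(x)=(\zeta,\zeta_0)$. If $|\ip{\nu_i}x|>R-4c$, then $\nu_i$ makes an angle $O(\sqrt c)$ with the line $\R x$. For small $c$, all such $\nu_i$ are therefore parallel to one another. Let $I$ be the set of the remaining indices. By Lemma \ref{lem:stiff}(i), the $\nu_i$ with $i\in I$ positively span.

For $i\in I$, choose $x'\in X\cap B_{R-c}$ in the slab directly above that of $x$, near $\ip{\nu_i}x\nu_i$. Let $\omega_i$ be the normal given by Step 1 at $x'$. Then $\ip{\omega_i}{\zeta-\zeta_0z(x')}\le0$, and $\ip{\omega_i}{z(x')-x}=O(\eps)$ by \eqref{eq:flat}. Thus
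\[
\ip{\omega_i}{\zeta-\zeta_0x}\le O(\eps)|\zeta_0|\qquad(i\in I).
\]
Since $\omega_i=\nu_i+o(1)$, positive spanning gives $|\zeta-\zeta_0x|\le O(\eps)|\zeta_0|$. So $\zeta_0\ne0$, and $z(x)=\zeta/\zeta_0$ is within $O(\eps)$ of $x$.

It remains to check the sign of $\zeta_0$. Fix $i\in I$, and take $x''\in X$ within $c/2$ of $(\ip{\nu_i}x+c)\nu_i$. Then $x''\in B_{R-c}$ and $f_i(x'')>f_i(x)$. So the normal $\omega''$ at $x''$ satisfies $\zeta_0\ip{\omega''}{z(x)-z(x'')}\le0$. The inner product is at most $-c/2+o(1)$, so $\zeta_0>0$.

After finitely many such steps, $(A_8)$ holds. In particular $E(y,B_2)=O(\eps)$. By \eqref{eq:contra} we conclude that
\begin{equation}\label{eq:small}
\kappa+\tau^{1-\delta}=o(\eps),\qquad\text{and hence}\qquad E(y,B_2)\ge E(y,B_1)\ge\eps/3 .
\end{equation}
We will reach a contradiction by showing that $E(y,B_2)=o(\eps)$.

\medskip\noindent{\it Step 3: linearization.} The function $u(x)=(z(x)-x)/\eps$ is uniformly bounded on $X\cap B_8$. Let $x\in X\cap B_7$, and write the normal in \eqref{eq:normal} as $\omega=N_i(x)-\eps\tilde p$, with $\tilde p$ bounded. Let $x'\in X\cap B_8$ lie in the slab directly below that of $x$. Dividing $\ip\omega{z(x')-z(x)}\le0$ by $\eps$ gives
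\[
\ip\omega{u(x')-u(x)}\le\ip{\tilde p}{x'-x}-\eps^{-1}\ip{N_i(x)}{x'-x}.
\]
The last term is $o(1)$ by \eqref{eq:flat} and \eqref{eq:small}. Also $\omega=\nu_i+o(1)$ and $\ip{\nu_i}{x'-x}=o(1)$. So the bounded vector $p_i(x)=\pi_i\tilde p$ satisfies
\begin{equation}\label{eq:super}
\ip{\nu_i}{u(x')}\le\ip{\nu_i}{u(x)}+\ip{p_i(x)}{x'-x}+o(1).
\end{equation}

\medskip\noindent{\it Step 4: concave envelopes.} Define
\[
W_{i,k}(x)=\inf\big\{\ip{\nu_i}{u(\hat x)}+\ip{p_i(\hat x)}{x-\hat x}:\ \hat x\in X\cap B_7\text{ in the $k$-th $i$-slab}\big\}.
\]
For $x\in B_6$ in the $k$-th $i$-slab, put $w_i(x)=W_{i,k}(x)$ and $w_i^+(x)=W_{i,k+1}(x)$. The functions $W_{i,k}$ that occur here are concave, depend only on $\pi_ix$, and are uniformly bounded and uniformly Lipschitz on $B_7$. Taking $\hat x=x$, and then using \eqref{eq:super}, we obtain
\begin{equation}\label{eq:sandwich}
w_i\le\ip{\nu_i}u\le w_i^++o(1)\qquad\text{on }X\cap B_6.
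\end{equation}
Both $w_i$ and $w_i^+$ vary by $O(\rho)$ on an $i$-cell, every cell contains a point of $X$, and $\rho$ is arbitrary. Hence $w_i\le w_i^++o(1)$ on all of $B_5$.

On the other hand, $w_i^+\circ\Phi_i^{-1}$ is the translate of $w_i\circ\Phi_i^{-1}$ by a vector of length $s$. So the integral of their difference over $B_{9/2}$ is $O(s)$. Together these two facts give
\begin{equation}\label{eq:L1}
\|w_i^+-w_i\|_{L^1(B_4)}\to0 .
\end{equation}

\medskip\noindent{\it Step 5: convergence in mean.} We first show that
\begin{equation}\label{eq:relation}
\sum_jc_j\nu_j=0\quad\Longrightarrow\quad\sum_jc_jw_j\to0\ \text{ in }L^2(B_4).
\end{equation}
Fix $\rho$. Call a $j$-cell {\it tame} if $w_j^+-w_j\le\rho$ at one of its points. By \eqref{eq:L1}, the cells that are not tame cover a part of $B_4$ of volume $o(1)$. By \eqref{eq:sandwich}, $\ip{\nu_j}u=w_j+O(\rho)$ at the points of $X$ in a tame $j$-cell.

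Sort the tame $j$-cells that meet $B_4$ into $O(1/\rho)$ classes, so that $w_j$ varies by $O(\rho)$ on the union of each class. Choose one such union for each $j$, and intersect these $m$ sets with $B_4$. This produces $O_\rho(1)$ sets of complexity $O_\rho(1/s)$, which cover $B_4$ up to volume $o(1)$. Those that miss $X$ have volume $O_\rho(\tau/s)=o(1)$. If one of them contains a point $\hat x\in X$, then on that set
\[
\sum_jc_jw_j=\sum_jc_j\ip{\nu_j}{u(\hat x)}+O(\rho)=O(\rho).
\]
Since $\rho$ is arbitrary and the $w_j$ are bounded, \eqref{eq:relation} follows.

Pass to a subsequence along which each $w_j$ converges weak-$*$ in $L^\infty(B_4)$. By \eqref{eq:relation}, the limits have the form $\ip{\nu_j}q$ for a single bounded vector field $q$. The functions $w_j\circ\Phi_j^{-1}$ have the same weak limit, and they are concave on each hyperplane orthogonal to $\nu_j$. By Lemma \ref{lem:liouville}, $q$ is a projective vector field.

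Put $h_j=w_j-\ip{\nu_j}q$. These functions are bounded, tend weakly to zero, and are uniformly Lipschitz on the level sets of $f_j$. Let $\chi\ge0$ be a continuous function with compact support in $B_4$ and equal to $1$ on $B_3$. We claim that
\begin{equation}\label{eq:product}
\int\chi h_ih_j\to0\qquad\text{if $\nu_i$ and $\nu_j$ are not parallel.}
\end{equation}
Complete $\ip{\nu_i}\cdot$ and $\ip{\nu_j}\cdot$ to a system of linear coordinates by forms $\xi_3,\dots,\xi_d$. The coordinates $(f_i,f_j,\xi_3,\dots,\xi_d)$ converge to this system in $C^1$. Consider a cube of side $\rho$ in the nonlinear coordinates. On it, $h_i$ is within $O(\rho)$ of a function of the first coordinate alone, and $h_j$ is within $O(\rho)$ of a function of the second coordinate alone. So the mean of $h_ih_j$ over the cube is the product of the two means, up to $O(\rho)$. Both means tend to zero. Summing over a grid of cubes and letting $\rho\to0$ proves \eqref{eq:product}.

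By Lemma \ref{lem:stiff}(i), $\nu_i=\sum c_j\nu_j$, where the sum runs over those $\nu_j$ that are not parallel to $\nu_i$. Now \eqref{eq:relation} and \eqref{eq:product} give $\int\chi h_i^2=\sum c_j\int\chi h_ih_j+o(1)\to0$. Thus $h_i\to0$ in $L^2(B_3)$.

\medskip\noindent{\it Step 6: uniform convergence.} Let $J=\lceil5/\delta\rceil$ and $R_l=3-(l+1)/(J+1)$ for $0\le l\le J$, so that $R_J=2$. Fix $\rho$ small compared with $1/J$. Call an $i$-cell {\it $\lambda$-bad} if $\ip{\nu_i}{u-q}<-\lambda$ at some point of $X$ in it. Put $\lambda_l=C_1^{l+1}\rho$, where $C_1$ is a large constant independent of $\rho$. Let $b_l$ be the number of $\lambda_l$-bad cells, for all the sensors together, that meet $B_{R_l}$.

By \eqref{eq:sandwich}, $h_i\le-\rho$ throughout a $\lambda_0$-bad $i$-cell. So Step 5 gives $b_0=o(1/s)$. We claim that
\begin{equation}\label{eq:decay}
b_l=o(1/s)\quad\Longrightarrow\quad b_{l+1}\le O_\rho(\tau/s)\,b_l .
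\end{equation}
Fix $i$. Let $V$ be the union of the $\lambda_l$-bad $j$-cells that meet $B_{R_l}$, over all $j$ for which $\nu_j$ is not parallel to $\nu_i$. Let $\sigma$ be a $\lambda_{l+1}$-bad $i$-cell that meets $B_{R_{l+1}}$. Let $\sigma^-\subset B_{R_l}$ be the cell directly below it.

Suppose that some $x'\in X\cap\sigma^-$ lies outside $V$. Then $\ip{\nu_j}{(u-q)(x')}\ge-\lambda_l$ for all the above $j$. By Lemma \ref{lem:stiff}(i), $|(u-q)(x')|=O(\lambda_l)$. Now \eqref{eq:super} gives $\ip{\nu_i}{u-q}\ge-O(\lambda_l+\rho)$ on all of $X\cap\sigma$. For large $C_1$ this contradicts the choice of $\sigma$. Hence $X\cap\sigma^-\subseteq V$.

Each $j$-cell in $V$ meets $\sigma^-$ in volume $O(s^2)$, because the two slabs are transversal. So $V$ covers only $O(b_ls^2)=o(s)$ of the volume of $\sigma^-$. If there are $b'\ge1$ such cells $\sigma$, then $\bigcup\sigma^-\setminus V$ has volume at least $b's\rho^{d-1}/2$ and complexity $O(b'+b_l)$. It misses $X$. The net property therefore gives $b's\le O_\rho(\tau)(b'+b_l)$. Since $\tau=o(s)$, this yields $b'\le O_\rho(\tau/s)b_l$. Summing over $i$ proves \eqref{eq:decay}.

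We have $b_0\le1/s\le\eps^{-2}$ and $\tau/s\le\eps^{\delta/2}$. So $b_J=O_\rho(\eps^{J\delta/2-2})\to0$, and eventually $b_J=0$. By positive spanning, $|u-q|=O(\lambda_J)=O(\rho)$ on $X\cap B_2$. As $\rho$ is arbitrary,
\[
z(x)=x+\eps q(x)+o(\eps)\qquad\text{on }X\cap B_2 .
\]
Write $q(x)=b+Ax+\ell(x)x$. The projective transformation $z\mapsto(z-\eps b-\eps Az)/(1+\eps\ell(z))$ equals $\id-\eps q+O(\eps^2)$ on bounded sets. Applying it gives $E(y,B_2)=o(\eps)$, which contradicts \eqref{eq:small}.
\end{proof}

\subsection{From one ball to the whole region}

\begin{lemma}\label{lem:spread}
Given $d$, $\Lambda$ and $\delta$, there are constants $\eps_0$, $r_0$ and $C$ with the following property. Let $\cF$ be $(\Lambda,\kappa)$-stiff on a connected set $\Omega$. Let $X$ be a $\tau$-net in the $1/\Lambda$-neighborhood of $\Omega$, and let $y$ be a solution on $X$. Put $r_*=C\tau^{1/d}$. If $E(y,B(x,r))\le\eps_0r$ for one pair $(x,r)\in\Omega\times[r_*,r_0]$, then for every such pair
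\begin{equation}\label{eq:spread}
E\big(y,B(x,2r)\big)\le C\big(\kappa r^2+r(\tau/r^d)^{1-\delta}\big).
\end{equation}
If moreover $\Omega$ and $y(X\cap\Omega)$ are bounded, then $E(y,\Omega)\le C'(\kappa+\tau^{1-\delta})$, where $C'$ also depends on $\diam\Omega$.
\end{lemma}

\begin{proof}
Call $(x,r)$ {\it good} if $E(y,B(x,r))\le\eps_0r$. Given a good pair, take the subfamily $I$ at $x$ from Definition \ref{def:quant}, and rescale it:
\[
\tilde f_i(\xi)=\frac{f_i(x+r\xi)-f_i(x)}{r|\nabla f_i(x)|}.
\]
By (S1), the gradients of the $\tilde f_i$ vary by $O(\Lambda r)$ on $B_{100}$. The curvatures are at most $\kappa r$, and the rescaled set $X$ is a $(2\tau/r^d)$-net in $B_{100}$. For small $r_0$ and large $r_*/\tau^{1/d}$, Lemma \ref{lem:double} applies. It gives \eqref{eq:spread}, and it also gives $E(y,B(x,2r))\le\eps_0r/2$.

It follows that $(x',r')$ is good whenever $|x'-x|\le r/2$ and $|r'-r|\le r/2$. So the good pairs form an open and closed subset of the connected set $\Omega\times[r_*,r_0]$. This proves the first claim.

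For the second claim, let $\eta=\kappa+\tau^{1-\delta}$. We may assume that $\eta$ is small, since an affine contraction always gives $E(y,\Omega)\le\diam\Omega$. Cover $\Omega$ by boundedly many balls $B(x_l,r_0)$ with $x_l\in\Omega$. Their intersection graph is connected. By \eqref{eq:spread}, there are projective transformations $H_l$ with error $O(\eta)$ on $B(x_l,2r_0)$.

For adjacent $l$ and $l'$, the doubled balls share a ball of radius $r_0$. This ball contains points of $X$ close to a translate of a fixed frame. Place the origin in $\Omega$. By Lemma \ref{lem:frame}, the matrix of $H_{l'}H_l^{-1}$ is a positive multiple of $\mathrm I+O(\eta)$. Multiplying along paths in the graph, we see that $H_1$ has error $O(\eta)$ on all of $\Omega$.
\end{proof}

\subsection{Finding the first ball}

We need two known facts. The first is Crouzeix's theorem that a real-valued quasi-convex function on $\R^d$ is differentiable almost everywhere \cite{Cr}; see also \cite{Ra}. The second is Sard's lemma: a map $\R^d\to\R^d$ sends the set of points where it is differentiable with singular derivative to a null set.

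\begin{lemma}\label{lem:seed}
Suppose that the empirical measures of $X_n$ converge weakly to $P$, and that $y^{(n)}$ is a non-collapsing sequence of solutions. Let $\cF$ be $(\Lambda,\kappa)$-stiff on a nonempty open set $\Omega$. Then every subsequence has a further subsequence for which there are $x_0\in\Omega$, $y_0\in\R^d$ and an invertible matrix $A$ with
\[
\limsup_n\ \max_{x_a\in B(x_0,r)}\big|A(y^{(n)}_a-y_0)-(x_a-x_0)\big|=o(r)\qquad(r\to0).
\]
\end{lemma}

\begin{proof}
Keep only a subfamily that is $C^2$ and has stiff gradients throughout some ball $U\subseteq\Omega$. Shrink $U$ so that $d$ of these sensors form a diffeomorphism $f_J$ from $U$ onto an open set. After composing with a smooth increasing function, we may assume that $0<f_i<1$.

Pass to a subsequence with two properties. First, the measures $\frac1n\sum_a\delta_{(x_a,y_a^{(n)})}$ converge to a probability measure $\gamma$. Its first marginal is $P$, and its second marginal is absolutely continuous. Second, for every $i$ and every rational $t$, the sets
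\[
C_{i,n}(t)=\conv\{y_a^{(n)}:f_i(x_a)<t\}
\]
converge in the sense of Kuratowski to a closed convex set $C_i(t)$, possibly empty. These limits increase with $t$. Hence
\[
g_i(y)=\inf\big(\{t\in\mathbb Q:y\in C_i(t)\}\cup\{1\}\big)
\]
is a quasi-convex function from $\R^d$ to $[0,1]$.

Let $(x,y)$ be a limit of sample pairs $(x_a,y^{(n)}_a)$, with $x\in K$. Then $y\in C_i(t)$ for all rational $t>f_i(x)$, so
\begin{equation}\label{eq:limit}
g_i(y)\le f_i(x).
\end{equation}
Equality holds if $g_i$ is continuous at $y$. Indeed, otherwise $y$ is interior to $C_i(t)$ for some $t<f_i(x)$. The approximating points $y_a^{(n)}$ then eventually lie in $C_{i,n}(t)$ while $f_i(x_a)>t$. This contradicts Definition \ref{def:solution}.

Let $Z$ be the set of $y$ at which all $g_i$ are differentiable and for which $(x,y)\in\supp\gamma$ for some $x\in U$. For these pairs $g_i(y)=f_i(x)$ for all $i$. By Crouzeix's theorem, $\gamma(U\times Z)=P(U)>0$. Let $Z_0\subseteq Z$ be the part where $Dg_J$ is singular. By Sard's lemma $g_J(Z_0)$ is null, so
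\[
\gamma(U\times Z_0)\le P\big(f_J^{-1}(g_J(Z_0))\big)=0 .
\]
Thus $Z\setminus Z_0$ has positive Lebesgue measure, and it contains a density point $y_0$ of $Z$. Let $x_0\in U$ be the corresponding point, and put $A=Df_J(x_0)^{-1}Dg_J(y_0)$. On $Z$ we have $g_i=f_i\circ f_J^{-1}\circ g_J$. Since $y_0$ is a density point, it follows that
\begin{equation}\label{eq:taylor}
g_i(y)=f_i(x_0)+\ip{\nabla f_i(x_0)}{A(y-y_0)}+o(|y-y_0|)\qquad\text{for all }i.
\end{equation}
By positive spanning, $\max_i(g_i(y)-f_i(x_0))\ge c|y-y_0|$ for $y$ near $y_0$.

Fix a small $r$. Choose rational numbers $t_i=f_i(x_0)+O(r)$ that exceed the maximum of $f_i$ on the closure of $B(x_0,r)$. The convex set $\bigcap_iC_{i,n}(t_i)$ contains $y_a^{(n)}$ for every $x_a\in B(x_0,r)$. It also contains points that tend to $y_0$, because $(x_0,y_0)\in\supp\gamma$.

Suppose that, for infinitely many $n$, this set contains a point at distance at least $C'r$ from $y_0$. By convexity it then contains one at distance exactly $C'r$. In the limit we obtain $y$ with $|y-y_0|=C'r$ and $g_i(y)\le t_i$ for all $i$. This is impossible if the constant $C'$ is large.

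So the points $y_a^{(n)}$ with $x_a\in B(x_0,r)$ eventually lie in $B(y_0,C'r)$. For every limit $(x,y)$ of these pairs, \eqref{eq:limit} and \eqref{eq:taylor} give
\[
\ip{\nabla f_i(x_0)}{A(y-y_0)-(x-x_0)}\le o(r)\qquad\text{for all }i.
\]
Positive spanning completes the proof.
\end{proof}

\subsection{Proof of the Reconstruction Theorem}\label{sec:proof-recon}

Almost surely, the empirical measures of $X_n$ converge to $P$. By Lemma \ref{lem:net}, almost surely $X_n$ is eventually a $\tau_n$-net in the $1/\Lambda$-neighborhood of $\Omega$, with $\tau_n=O(\log n/n)$. We work on this event and use Lemma \ref{lem:spread} with $\delta/2$ in place of $\delta$.

Suppose that a non-collapsing sequence violates \eqref{eq:global} or \eqref{eq:local} along a subsequence. Lemma \ref{lem:seed} gives a further subsequence, a point $x_0\in\Omega$ and a fixed $r\le r_0$ with $E(y^{(n)},B(x_0,r))\le\eps_0r$ for all large $n$. Since $r_*\le n^{-1/(2d)}\le r$ for large $n$, Lemma \ref{lem:spread} applies. Its conclusions imply \eqref{eq:global} and \eqref{eq:local}, because
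\[
(\tau_n/\varrho^d)^{1-\delta/2}\le(n\varrho^d)^{-1+\delta}\qquad\text{for all }\varrho\ge n^{-1/(2d)}
\]
once $n$ is large. This is a contradiction. \qed

\subsection{Proof of the Identification Theorem}\label{sec:proof-ident}

\noindent{\it A solution on a dense set.} Normalized ranks converge to $T$ and $T'$, so equivalence implies $T_*P=T'_*P'$. Hence there is a coupling $\gamma$ of $P$ and $P'$ under which $T(x)=T'(y)$ almost surely. Draw an i.i.d.\ sequence $(x_a,y_a)$ from $\gamma$.

Almost surely, $X=\{x_a\}$ is dense in $K$, the pairs $(x_a,y_a)$ are dense in $\supp\gamma$, and the empirical measures converge to $\gamma$. The map $y(x_a)=y_a$ is a solution on $X$, because the $T_i'$ are quasi-convex. Its restrictions to the sets $X_n$ form a non-collapsing sequence.

Let $\cF$ be $(\Lambda,\kappa)$-stiff on a connected open set $\Omega$. Lemma \ref{lem:seed} provides the first ball for $y$, and $X$ is a $\tau$-net for every $\tau>0$. Applying Lemma \ref{lem:spread} with $\delta=\frac12$ and letting $\tau\to0$, we obtain
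\begin{equation}\label{eq:r2}
E\big(y,B(x,r)\big)\le C\kappa r^2\qquad(x\in\Omega,\ 0<r\le r_0).
\end{equation}
Every point of $\Cent_2$ lies in such an $\Omega$.

\medskip\noindent{\it First derivatives.} This step is a Campanato iteration. Fix $x_0\in\Cent_2$, a small $\theta>0$, and then a much smaller $\varrho_0>0$. By \eqref{eq:r2}, there is a projective $H$ such that $z=H\circ y$ satisfies $|z-\id|\le C\varrho_0^2$ on $X\cap B(x_0,2\varrho_0)$. Let $x\in B(x_0,\varrho_0)$ and $\varrho_k=\theta^k\varrho_0$. We construct invertible affine maps $A_k$, starting with $A_0=\id$, such that
\[
|A_k\circ z-\id|\le\varrho_k^{3/2}\qquad\text{on }X\cap B(x,\varrho_k).
\]
Given $A_k$, choose a projective $H_k$ with $|H_k\circ z-\id|\le C\varrho_k^2$ on the same set. Apply Lemma \ref{lem:frame} to $G=H_kA_k^{-1}$, after rescaling the ball to unit size. On $B(x,2\varrho_k)$ this gives
\[
|G-\id|=O(\varrho_k^{3/2}),\qquad|DG-\mathrm I|=O(\varrho_k^{1/2}),\qquad|D^2G|=O(\varrho_k^{-1/2}).
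\]
Let $G_1$ be the first-order Taylor polynomial of $G$ at $x$, and put $A_{k+1}=G_1A_k$. On $X\cap B(x,\theta\varrho_k)$ its error is $O(\varrho_k^2+\theta^2\varrho_k^{3/2})$. This is at most $\varrho_{k+1}^{3/2}$ by the choice of $\theta$ and $\varrho_0$.

The bounds on $G$ show that the $A_k$ converge to an affine map $A^x$ with linear part close to $\mathrm I$. They also give $|A^x(z(x'))-x'|\le C|x'-x|^{3/2}$ for $x'\in X\cap B(x,\varrho_0)$, uniformly in $x$. Hence $z$ extends to a $C^{1,1/2}$ local diffeomorphism near $x_0$.

The denominator of $H^{-1}$ is an affine function that is positive on a dense subset of the open image of this extension. It is therefore positive on the whole image. So $y$ extends from $X\cap\Cent_2$ to a locally $C^{1,1/2}$ local diffeomorphism $\varphi\colon\Cent_2\to\R^d$. By the same remark about denominators, estimates for the projective error of $y$ on open sets pass to $\varphi$.

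\medskip\noindent{\it The correspondence.} The image of $\varphi$ is open and lies in the closure of the open convex set $K'$. So it lies in $K'$, and $T'\circ\varphi=T$ by continuity.

Let $x\in\Cent_2$ and $x'\in K\setminus\{x\}$. By positive spanning, $\ip{\nabla f_i(x)}{x'-x}>0$ for some $i$, and then $f_i(x')>f_i(x)$ by quasi-convexity. Thus $T(x')\ne T(x)$. In particular $\varphi$ is injective.

Over $\Cent_2$, the support of $\gamma$ lies in the graph of $\varphi$. Conversely, if $T(x)=T'(y)$ and $y=\varphi(x')$, then $T(x)=T(x')$, so $x=x'$. Hence $\varphi$ carries the restriction of $P$ to the restriction of $P'$.

\medskip\noindent{\it Second derivatives.} For $x$ near $x_0$ and small $r$, let $A$ be the inverse of the first-order Taylor polynomial of $\varphi$ at $x$. Then $A\circ\varphi=\id+O(r^{3/2})$ on $B(x,r)$. By \eqref{eq:r2}, also $H\circ\varphi=\id+O(r^2)$ there for some projective $H$.

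After rescaling, Lemma \ref{lem:frame} says that the matrix of $AH^{-1}$ is $\mathrm I+O(r^{1/2})$. So on $B(x,2r)$ this map is $2$-Lipschitz and equals $\id+q+O(r^2)$, where $q$ is a projective vector field. Therefore
\[
A\circ\varphi=\id+q+O(r^2)\qquad\text{on }B(x,r).
\]
Let $\varphi_r$ be the mollification of $\varphi$ at scale $r$, and let $\Pi$ be the orthogonal projection of $\cQ$ onto $\cQ_0^\perp$. Since $D^2q\in\cQ_0$, we obtain
\begin{equation}\label{eq:tracefree}
\big|\Pi\big(D\varphi(x)^{-1}D^2\varphi_r(x)\big)\big|\le C ,
\end{equation}
uniformly in $x$ and $r$.

The operator $\Pi D^2$ has injective symbol, because $v\mapsto\ip\xi v^2w$ is not in $\cQ_0$ when $\xi,w\ne0$. The Mikhlin multiplier theorem \cite{St} therefore gives
\[
\|D^2u\|_p\le C_p\|\Pi D^2u\|_p\qquad(1<p<\infty)
\]
for smooth compactly supported vector fields $u$. Normalize $D\varphi(x_0)=\mathrm I$, and take $u=\chi\varphi_r$. Here $\chi$ is a smooth cutoff at $x_0$, with support so small that $C_p|D\varphi^{-1}-\mathrm I|\le\frac12$ on it. Then $\|D^2u\|_p\le2C_p\|\Pi(D\varphi^{-1}D^2u)\|_p$. The right side is bounded independently of $r$, by \eqref{eq:tracefree} and the $C^1$ bound on $\varphi$. Hence $\varphi\in W^{2,p}_{\rm loc}$.

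\medskip\noindent{\it The inequality.} Taking $p>d$, we see that $D\varphi$ is differentiable almost everywhere. Let $x$ be such a point, and let $g=f_i\circ\varphi^{-1}$. The chain rule gives
\begin{equation}\label{eq:chain}
D^2f_i(x)(v,v)=D^2g(\varphi(x))\big(D\varphi(x)v,D\varphi(x)v\big)+\ip{\nabla f_i(x)}{\Gamma_\varphi(x)(v)} .
\end{equation}
The function $g$ is an increasing function of $T_i'$, so it has no strict local maximum on any line. If $v\perp\nabla f_i(x)$, then $g$ has zero derivative in the direction $D\varphi(x)v$. The first term on the right of \eqref{eq:chain} is then nonnegative. This proves \eqref{eq:star} and completes (a).

\medskip\noindent{\it Proof of (b).} By (S1), (S3) and the continuity of $\mu$, the closure of $\Omega$ is a compact subset of $\Cent_2$. So $\varphi$ is bounded on $\Omega$. The last claim of Lemma \ref{lem:spread}, with $\tau\to0$, gives $E(\varphi,\Omega)\le C\kappa$. If $\kappa=0$, then by Lemma \ref{lem:frame} a sequence of projective transformations with error tending to zero converges to a projective transformation. The limit inverts $\varphi$ on $\Omega$.

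\medskip\noindent{\it Proof of (c).} A $C^1$ diffeomorphism preserves null sets, and the new pair has the same order data. So we need only show that $g=f_i\circ\varphi^{-1}$ is quasi-convex. This function is $C^1$ and lies in $W^{2,p}_{\rm loc}$. By \eqref{eq:star} and \eqref{eq:chain}, $D^2g$ is positive semidefinite on $\nabla g^\perp$ almost everywhere.

Near a point $y$ with $\nabla g(y)\ne0$, choose linear coordinates $(\xi,\zeta)\in\R^{d-1}\times\R$ with $\partial_\zeta g>0$. The level sets are graphs $\zeta=h(\xi,t)$, where $h$ is $C^1$ and lies in $W^{2,p}$. Differentiating $g(\xi,h(\xi,t))=t$ twice gives $D_\xi^2h\le0$ almost everywhere. As $h$ is continuous, $h(\cdot,t)$ is concave for every $t$. Therefore $g\ge g(y)$ near $y$ on the tangent hyperplane of the level set at $y$.

Suppose that $g$ is not quasi-convex. Then on some segment its maximum exceeds both endpoint values. Let $y$ be the first point of the segment at which this maximum is attained. It is not a global minimum of $g$, so $\nabla g(y)\ne0$. The segment is tangent to the level set at $y$, so $g\ge g(y)$ just before $y$. This contradicts the choice of $y$. \qed

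\end{document}
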